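# A short proof of the Poncelet property of the integrable Boltzmann system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felder proved that the collision map of a Kepler particle bouncing on a straight wall is a translation of a genus one curve on each generic complex level set. We give a short, self-contained proof. Differentiating the equation of the collision point shows that the reflection at the wall reverses a flow on the level set, and the theorem follows. The same flow gives the real dynamics and the rotation numbers. We also show that the twist never vanishes at non-positive energy.

## 1. The system and the theorem

A particle with position $q$ and momentum $p$ moves in the plane in the potential $-1/|q|$. It is reflected elastically at the wall $q_2=1$. Between collisions the quantities
$$E=\frac{|p|^2}{2}-\frac1{|q|},\qquad L=q_1p_2-q_2p_1,\qquad A=L\,(p_2,-p_1)-\frac q{|q|}$$
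are constant. They satisfy $|A|^2=1+2EL^2$ and $|q|=L^2-A\cdot q$. Gallavotti and Jauslin [3] found that $D=L^2-2A_2$ is also conserved at collisions. Put
$$c=D+2E,\qquad m=D+4E,\qquad \rho=1+2Ec,\qquad (a,b)=(A_1,\,A_2-2E).$$

At a collision point $q=(x,1)$ the two Kepler identities give
$$a^2+b^2=\rho,\qquad r^2=1+x^2,\qquad\text{where } r:=b+c-ax. \tag{1}$$
The *level set* $X=X(D,E)$ is the set of solutions $(x,a,b)\in\mathbb C^3$ of (1).

The *collision map* is $t=j\circ\iota$. The involution $\iota$ is the flight to the next collision. It keeps $(a,b)$ and replaces $x$ by the other root of the second equation in (1).

The involution $j$ is the reflection $p_2\mapsto-p_2$. At the wall we have $(a,b)=(p_2^2-1/r)(x,-1)-p_1p_2\,(1,x)$. So $j$ keeps $x$ and acts by
$$(a,b)\longmapsto(a,b)-\frac{2n}{1+x^2}\,(1,x),\qquad\text{where } n:=a+bx. \tag{2}$$
These are the level set and the involutions of [2, §3]. From (2) we read off that
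$$j \text{ preserves } x \text{ and } r \text{ and changes the sign of } n. \tag{3}$$

Finally, set
$$g(s)=s^2-ms+\rho=1+(s-c)(s-2E),\qquad f(s)=c\,s\,g(s).$$
Let $\overline X$ be the projective cubic $y^2=f(s)$. It contains the points $O=(0,0)$ and $Q=(c,c)$.

The following is Felder's main theorem [2, Theorem 2 and Corollaries 1, 2], with the same hypotheses and with the curve and the shift made explicit.

**Theorem 1.** *Let $D,E\in\mathbb C$ satisfy*
$$D+2E\ne0,\qquad 1+2DE+4E^2\ne0,\qquad D^2\ne4. \tag{4}$$
*Then $\overline X$ is smooth, and $X$ is isomorphic to the complement of a finite set in $\overline X$. The integral $u=\int_O ds/y$ identifies $\overline X$ with a torus $\mathbb C/\Lambda$, and*
$$\iota(u)=-u,\qquad j(u)=T-u,\qquad t(u)=u+T,\qquad\text{where } T=u(Q)\neq0 .$$

*In particular, $\overline X$ has genus one, and $\iota$ and $j$ extend to automorphisms with fixed points. If one orbit of $t$ is periodic, then all orbits are periodic with the same period.*

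## 2. Earlier proofs and what is new

Felder [2] follows the proof of Poncelet's theorem by Griffiths and Harris [5]. His argument has four stages:

1. He realizes the level set as a branched double cover of a conic and deduces its genus from the branch points.
2. He extends $\iota$ and $j$ by the theorem that birational maps of smooth projective curves are isomorphisms.
3. He shows that both involutions are non-trivial and finds their fixed points.
4. He applies the uniformization of genus one curves and the description of their automorphisms.

He then treats the real motion using Jacobi functions and the classification of real elliptic curves. Building on his theorem, Gasiorek and Radnović [4] passed to a cubic model and obtained Cayley-type periodicity conditions.

The simplest other route I know is due to Jaud and Zhao [6, 7]. For a conic wall with a focus at the centre, they show that the lines joining consecutive second foci touch a fixed circle. This reduces the problem to Poncelet's theorem for two circles, for which they invoke Griffiths and Harris. The straight wall is obtained in [7] as a limiting case. The second focus exists only for $E\ne0$.

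**The new proof** needs none of the stages 1–4, no auxiliary circle, and no form of Poncelet's theorem or of an addition theorem. Its core is the identity
$$\frac{dx}{du}=-rn .$$
By (3), this gives $j(u)=T-u$ directly. The extension of $j$, its non-triviality and its fixed points are then consequences, and need no separate proof. The only tools are the flow of a vector field and the identity theorem.

Section 4 derives Felder's description of the real motion from the same flow. Section 5 proves his statement that the derivative of the rotation number is non-zero on a dense open set. It also shows that for $E\le0$ this derivative is non-zero on *every* regular level set, as asked in [3, Conjecture 1]. To my knowledge this strengthening is new.

Several ideas are borrowed. The variable $\zeta$ below is Felder's $z$. Proving a closure theorem with an invariant differential is the method of Jacobi and Bertrand for two circles; see [8]. Step 2 is the usual argument for the Liouville–Arnold theorem [1, §49]. An auxiliary pendulum-like motion, of the kind that appears in Section 4, was suggested in [3].

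## 3. Proof of Theorem 1

**Step 1. The level set is the cubic.** Write $B=b+c$. The second equation of (1) reads
$$(1-a^2)x^2+2aBx+1-B^2=0. \tag{5}$$
Complete the square by putting $\zeta=(1-a^2)x+aB=x+ar$. Then
$$\zeta^2=a^2+B^2-1=c\,(m+2b), \tag{6}$$
and $\iota$ changes the sign of $\zeta$. Now put
$$s=\mathrm i a-b,\qquad y=-\mathrm i s\zeta .$$
Since $\rho\ne0$, the function $s$ identifies the conic $a^2+b^2=\rho$ with $\mathbb C\setminus\{0\}$, and $\rho/s=-\mathrm ia-b$. Hence $2b=-s-\rho/s$, and (6) becomes $y^2=f(s)$.

Conversely, a point of $\overline X$ with $s\neq0,\infty$ determines $a,b,\zeta$. It then determines
$$x=\frac{\zeta-aB}{1-a^2}=\frac{B^2-1}{\zeta+aB},$$
except at the finitely many points where both denominators vanish. No point of $X$ maps to one of these: if $a^2=1$, then (5) forces $B\ne0$, so $\zeta+aB=2aB\ne0$. Thus $X$ is isomorphic to $\overline X$ minus a finite set.

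**Step 2. The cubic is a torus.** The discriminant of $g$ is $m^2-4\rho=D^2-4$. So (4) says exactly that $f$ is a cubic with three distinct roots. Hence $\overline X$ is smooth and connected.

The form $ds/y=2\,dy/f'(s)$ is holomorphic and non-zero at every finite point. At infinity there is a local coordinate $w$ with $s=w^{-2}$ and $y=w^{-3}v(w)$, where $v(0)\ne0$. There the form equals $-2\,dw/v$.

The dual vector field is therefore holomorphic and has no zeros. By compactness its flow is an action of $\mathbb C$ on $\overline X$. All orbits are open, so there is only one. The stabilizer $\Lambda$ of $O$ is discrete, and it is a lattice because $\overline X$ is compact. So the flow time $u=\int_O ds/y$ identifies $\overline X$ with $\mathbb C/\Lambda$.

**Step 3. Both involutions reverse the flow.** The map $\iota(s,y)=(s,-y)$ fixes $O$ and changes the sign of $du$. Hence $\iota(u)=-u$.

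Let a dot denote $d/du$. From $\dot s=y=-\mathrm i\zeta s$ we get
$$\dot a=b\zeta,\qquad \dot b=-a\zeta . \tag{7}$$
Differentiating $r^2=1+x^2$ gives
$$x\dot x=r\,(\dot b-\dot a x-a\dot x)=-rn\zeta-ar\dot x .$$
Since $x+ar=\zeta$, and $\zeta$ is not identically zero, this says
$$\dot x=-rn. \tag{8}$$

By (3) and (8), we have $x\circ j=x$ and $\dot x\circ j=-\dot x$. The function $x$ is not constant, since $\iota$ changes it. So the chain rule gives $dj/du=-1$ on the domain $\{x^2\ne-1\}\subset X$ of $j$. This domain is the torus minus a finite set, so it is connected. Therefore $j(u)=T-u$ for a constant $T$, and $t(u)=u+T$.

**Step 4. The value of $T$.** Take the point $(a,b)$ with $s=c$, that is, with $B=\mathrm ia$, and take $x=\mathrm i$. Then $r=0$, so (1) holds. Also $\zeta=\mathrm i$, so this point is $Q$.

By (2), $s\circ j=s+2n/(x+\mathrm i)$. At $Q$ we have $n=a+\mathrm ib=-\mathrm is$, so this expression vanishes. Thus $j(Q)=O$, which means $T=u(Q)$. Since $Q\neq O$, we have $T\ne0$.

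The fixed points of $\iota$ and $j$ are the solutions of $2u=0$ and $2u=T$. The equation $t^N(u)=u$ means $NT=0$ in $\mathbb C/\Lambda$, and this condition does not depend on $u$. ∎

## 4. The real motion

Let $D,E$ be real and satisfy (4). Changing the signs of $D,E,a,b$ preserves (1) and commutes with $\iota$ and $j$. So we may assume $c>0$, which is the physical case.

Let $\Gamma\subset\overline X$ be the real locus, that is, the set where $a,b,\zeta$ are finite and real. It is the closure of $X\cap\mathbb R^3$. Write $\omega=ds/\sqrt{f(s)}$, with the positive square root. When $|D|>2$, let $s_1<s_2$ be the roots of $g$.

**Theorem 2** (cf. [2, Theorems 5, 6]). *The locus $\Gamma$ is non-empty exactly in the three regions below. In each, it has real-analytic coordinates in which $t$ has the stated form. Here $S^1=\mathbb R/\mathbb Z$.*

| Region (with $c>0$) | $\Gamma$ | $t$ | $2\alpha$ |
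|---|---|---|---|
| I: $-2<D<2$ | $S^1$ | $\vartheta\mapsto\vartheta+\alpha$ | $\int_0^c\omega\,\big/\int_0^\infty\omega$ |
| II₋: $D<-2$ | $S^1\times\mathbb Z/2$ | $(\vartheta,\epsilon)\mapsto(\vartheta+\alpha,\epsilon)$ | $\int_0^c\omega\,\big/\int_0^{s_1}\omega$ |
| II₊: $D>2$, $E>-\frac12$, $\rho>0$ | $S^1\times\mathbb Z/2$ | $(\vartheta,\epsilon)\mapsto(\vartheta+\alpha,\epsilon+1)$ | $\int_c^\infty\omega\,\big/\int_{s_2}^\infty\omega$ |

*Proof.* Real points require $\rho>0$. Write $R=\sqrt\rho$ and $(a,b)=R(\sin\theta,\cos\theta)$. Then (6) and (7) become
$$\zeta^2=c\,(m+2R\cos\theta),\qquad \dot\theta=\zeta .$$
So $\Gamma$ is an energy level of a simple pendulum, and the real translations of $u$ are the pendulum flow.

*The components.* If $|D|<2$, then $m^2<4\rho$. The pendulum oscillates, and $\Gamma$ is one circle.

If $|D|>2$, then $m^2>4\rho$. So $\Gamma$ is non-empty exactly when $\rho>0$ and $m>0$, that is, when $s_1>0$. The pendulum then rotates, and $\Gamma$ consists of the two circles $\zeta>0$ and $\zeta<0$. To locate the roots, note that
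$$g(c)=1,\qquad g'(c)=D,\qquad g(2E+1)=2-D .$$
For $D<-2$ this gives $0<c<s_1$. For $D>2$ it gives $s_1<2E+1<s_2<c$, so $s_1>0$ exactly when $\rho>0$ and $E>-\frac12$.

*The symmetry.* The involution $(a,b,\zeta)\mapsto(-a,b,-\zeta)$ sends $s$ to $\rho/s$ and preserves $du=\mathrm i\,ds/(s\zeta)$. It is therefore the translation by $h=u(\infty)$, and $2h=0$. When $|D|>2$ it exchanges the two circles of $\Gamma$.

*The period.* Each circle of $\Gamma$ is an orbit of the real translations. So $\Lambda\cap\mathbb R=P\mathbb Z$ for some $P>0$, and every orbit of the real translations in $\overline X$ has period $P$.

We may therefore compute $P$ on the curve where $s$ and $y$ are real, which is also invariant because $f$ is real. In region I this curve is one circle over $[0,\infty]$, so $P=2\int_0^\infty\omega$. In the other regions it consists of circles over $[0,s_1]$ and $[s_2,\infty]$, so $P=2\int_0^{s_1}\omega=2\int_{s_2}^\infty\omega$.

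*The shift.* In regions I and II₋, the point $Q$ lies on the same circle as $O$, so $T=\int_0^c\omega=\alpha P$. In region II₊ it lies on the same circle as $\infty$, so $T=h-\int_c^\infty\omega=h-\alpha P$.

Choose $u_0\in\Gamma$. The required coordinates are given by $u=u_0+P\vartheta$ in I, by $u=u_0+P\vartheta+\epsilon h$ in II₋, and by $u=u_0-P\vartheta+\epsilon h$ in II₊. ∎

**Remark.** The substitution $S=(s+R)/(s-R)$ turns $ds/y$ into a constant multiple of
$$\frac{dS}{\sqrt{(1-S^2)(1-\kappa^2S^2)}},\qquad \kappa^2=\frac{m-2R}{m+2R}.$$
It sends $s=0$ to $S=-1$ and $s=c$ to $S=(c+R)/(c-R)$. This recovers the formulas for $T$ and $\alpha$ in [2, Theorems 4, 6], up to the scale of $u$ and the orientation of the circles.

## 5. The twist

For fixed $E$, each region of Theorem 2 is an interval of values of $D$, possibly empty.

**Theorem 3.** *On each of these intervals $\alpha$ is a non-constant real-analytic function of $D$, so $\partial\alpha/\partial D$ has only isolated zeros. If $E\le0$, then $\partial\alpha/\partial D>0$ everywhere on them.*

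*Proof. Region I.* Substitute $s=c\tau$. Then $2\alpha=J_0/(J_0+J_1)$, where $J_0$ and $J_1$ are the integrals over $(0,1)$ and $(1,\infty)$ of
$$\frac{d\tau}{\sqrt{\tau G}},\qquad G=1+(\tau-1)(c^2\tau-2Ec).$$
The quadratic $G$ is comparable to $1+\tau^2$, locally uniformly in $c$. So both integrals are analytic in $D$ and may be differentiated under the integral sign.

If $E\le0$, then $\partial G/\partial D=2(\tau-1)(c\tau-E)$ has the sign of $\tau-1$. Hence $\partial J_0/\partial D>0>\partial J_1/\partial D$, and $\partial\alpha/\partial D>0$.

If $E>0$, we use the symmetry $s\mapsto\rho/s$, which gives $\int_0^R\omega=\int_R^\infty\omega$. So $\alpha-\frac14$ has the sign of $c^2-\rho=cD-1$. This is negative at $D=0$ and positive at $D=1$, so $\alpha$ is not constant.

*Regions II₋ and II₊.* Substitute $s=s_1\sin^2\phi$ in II₋ and $s=s_2/\sin^2\phi$ in II₊. In both cases
$$2\alpha=\frac{F(\chi,\lambda)}{F(\pi/2,\lambda)},\qquad F(\chi,\lambda)=\int_0^\chi\frac{d\phi}{\sqrt{1-\lambda\sin^2\phi}},\qquad \lambda=\frac{s_1}{s_2}.$$
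Here $0<\chi<\pi/2$, with $\sin^2\chi=c/s_1$ in II₋ and $\sin^2\chi=s_2/c$ in II₊. So $\alpha$ is analytic.

Region II₋ is the interval $-2E<D<-2$, and occurs only for $E>1$. As $D\to-2E$ we have $c\to0$, while $s_1,s_2$ tend to the distinct positive roots of $s^2-2Es+1$. So the positive function $\alpha$ tends to $0$, and it is not constant.

In region II₊, write $D=\mu+1/\mu$ with $\mu>1$. Then
$$s_1=2E+1/\mu,\qquad s_2=2E+\mu,\qquad \tan^2\chi=\mu s_2 .$$
Hence $\partial\chi/\partial D>0$ and $\partial\lambda/\partial D<0$. Clearly $\partial\alpha/\partial\chi>0$, so it remains to show that $\partial\alpha/\partial\lambda<0$.

The derivative $\partial_\lambda\log F(\chi,\lambda)$ is the mean over $[0,\chi]$ of the function
$$\frac{\sin^2\phi}{2(1-\lambda\sin^2\phi)},$$
weighted by the integrand of $F$. This function is strictly increasing on $[0,\pi/2]$. So its mean over $[0,\chi]$ is smaller than its mean over $[0,\pi/2]$, which gives $\partial\alpha/\partial\lambda<0$. Therefore $\partial\alpha/\partial D>0$ throughout II₊. ∎

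**Remark.** The twist does vanish somewhere when $E>1$. In II₋, as $D\to-2$, both roots of $g$ tend to $c+1$. Then $\lambda\to1$ while $\chi$ stays away from $\pi/2$. So $\alpha$ tends to $0$ at both ends of the interval and has an interior maximum.
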